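# Short proofs of the Félix–Thomas theorems on configuration spaces and Massey products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Félix and Thomas proved that the Cohen–Taylor and Bendersky–Gitler spectral sequences of a closed oriented manifold have dual $E_2$-terms, that both collapse for at most three points, and that certain Massey products prevent collapse for four points. We give short proofs of all these results. Duality follows from one substitution and one contracting homotopy. Non-collapse follows from computing one number $\tau$ in two ways, which gives $m\tau=(m+1)\tau$. This argument also proves more: in characteristic zero, every nontrivial triple matric Massey product prevents collapse.

## 1. Introduction

### Notation

Let $\Bbbk$ be a field and $M$ a closed connected oriented $m$-manifold. Put $H=H^*(M;\Bbbk)$ and $R=H^{\otimes n}=H^*(M^n)$. We write $a_{(i)}$ for the pullback of $a$ along the $i$-th coordinate, and similarly for a pair of coordinates.

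A *graph* $G$ is a set of pairs $e=ij$ with $1\le i<j\le n$. Order the pairs by their larger vertex and then by their smaller one:
$$12<13<23<14<\cdots.$$
Products over the edges of a graph are taken in this order. An *increasing forest* is a graph in which every vertex has at most one smaller neighbour. It has no cycles, and its subgraphs are increasing forests.

Set
$$D_G=\{x\in M^n: x_i=x_j\text{ for all }ij\in G\},\qquad D=\bigcup_e D_e,\qquad F(M,n)=M^n\setminus D .$$
The space $D_G$ is a product of copies of $M$, one for each component of $G$. By the Künneth formula $H^*(D_G)=R/I_G$, where the ideal $I_G$ is generated by the $a_{(i)}-a_{(j)}$ with $a\in H$ and $ij\in G$. This ideal depends only on the components of $G$. Let $\Delta_e\in R^m$ be the Poincaré dual of $D_e$.

### The two spectral sequences

We use the following classical descriptions, with pages numbered as in [FT].

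**Bendersky–Gitler** [BG]. This is the Mayer–Vietoris spectral sequence
$${}^{BG}E_1^{p,q}=\bigoplus_{|G|=p}H^q(D_G)\ \Longrightarrow\ H^{p+q}(M^n,D)\cong H_{mn-p-q}(F(M,n)).$$
Here $d_1$ is the alternating sum of restrictions, and $d_r$ raises $p$ by $r$. In column zero,
$${}^{BG}E_2^{0,*}=\bigcap_e I_e,\qquad {}^{BG}E_\infty^{0,*}=\ker\big(R\to H^*(D)\big).\tag{1}$$

**Cohen–Taylor** [CT, To]. This spectral sequence converges to $H^*(F(M,n))$. Its first page $T$ is the graded-commutative $R$-algebra on generators $x_{ij}=(-1)^mx_{ji}$ of degree $m-1$, with relations
$$x_{ij}^2=0,\qquad x_{ij}x_{jl}+x_{jl}x_{li}+x_{li}x_{ij}=0,\qquad x_{ij}I_{ij}=0 .$$
The first two relations define the Arnold–Cohen algebra. That algebra is graded by partitions of the vertex set, and the monomials $x_G=\prod_{e\in G}x_e$ of increasing forests form a basis of it [Co, To]. Thus
$$T=\bigoplus_{G\text{ increasing forest}}x_G\cdot R/I_G .\tag{2}$$
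The term ${}^{CT}E_1^{p,q}$ is spanned by the $x_Gr$ with $|G|=p$ and $|r|=q$. It has total degree $q+(m-1)p$. The differential $d_1$ is the derivation with $d_1R=0$ and $d_1x_e=\Delta_e$, and $d_r$ lowers $p$ by $r$.

### Results

**Theorem A** ([FT, Theorem 1]). *Over any field, Poincaré duality induces an isomorphism of $R$-modules from ${}^{CT}E_2$ to the dual of ${}^{BG}E_2$, shifted by $mn$ in total degree:*
$${}^{CT}E_2^{p,q}\cong\big({}^{BG}E_2^{p,\;m(n-p)-q}\big)^\vee .$$
*In particular, one spectral sequence collapses at $E_2$ if and only if the other does.*

**Theorem B** ([FT, Theorem 2]). *Over any field and for $n\ge2$, both $E_2$-terms vanish outside $0\le p\le n-2$. Both spectral sequences collapse at $E_2$ when $n\le3$.*

**Theorem C.** *Let $\Bbbk$ have characteristic zero. If some triple matric Massey product in $H^*(M)$ does not contain zero, then neither spectral sequence for $F(M,4)$ collapses at $E_2$. The same holds for $F(N,4)$ whenever $N$ is a closed connected oriented $m$-manifold with a map $N\to M$ of nonzero degree.*

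Theorem C contains Theorems 3 and 4 of [FT]. Both of those assume that $M$ is simply connected and that the Massey product is indecomposable. The first also requires a fourth class satisfying vanishing and independence conditions. The second concerns $M\#(S^2\times S^{m-2})$ in place of $M$.

### Earlier proofs

Félix and Thomas prove Theorem A by reducing the graph complex to increasing forests, through a double induction on vertices and components, and then constructing a pairing. Their Theorems 2–4 rest on a second reduction, to a bicomplex $C(n,A)$. For non-collapse they also use the Bendersky–Gitler theorem on commutative models, an explicit formula for $d_2$, and a model of the connected sum.

Several other treatments are known.

- Getzler [Ge] and Petersen [Pe] identify the whole Cohen–Taylor spectral sequence with the dual of a spectral sequence for compactly supported cohomology. This goes beyond $E_2$, and uses sheaf-theoretic duality and the homology of the partition lattice.
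- Bökstedt and Minuz [BM] reprove Theorem A in even dimensions and extend it to graph configuration spaces.
- Chandler and Sazdanović [CS] obtain the reduction to forests, for any graph, from Whitney's broken-circuit cancellation [Wh] and algebraic Morse theory.
- Baranovsky and Sazdanović [BS] express the higher differentials through $A_\infty$-operations by homological perturbation theory.

### What is new

For Theorem A, we place the dual Bendersky–Gitler complex inside a Koszul algebra. The comparison map becomes the substitution $x_e\mapsto\varepsilon_e\Delta_e$, and the Leibniz rule handles all signs for either parity of $m$. The reduction to forests still uses Whitney's cancellation, but it takes one paragraph and needs neither a double induction nor Morse theory. Theorem B then takes three lines, with no second reduction.

The proof of Theorem C uses no model of the spectral sequence, no formula for $d_2$ and no description of the target of $d_2$. It exhibits a class that vanishes on each diagonal but not on their union. I have not found Theorem C in the literature in this generality.

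Three ideas in that proof come from elsewhere. The number $\tau$ is a version of the Bianchi–Massey tensor of Crowley and Nordström [CN]. Pairing a Massey product with a class that kills its indeterminacy, and the application to maps of nonzero degree, follow Taylor [Ta]. The degree derivation is a familiar test for non-formality; see [Man].

No result of [FT] is used. Besides the descriptions above, we need only Poincaré duality, Sullivan's forms and the definition of Massey products.

## 2. Duality and collapse

### Proof of Theorem A

**Step 1: the dual complex.** Let $N_G\subset R$ be the orthogonal complement of $I_G$ for the perfect pairing $(s,r)\mapsto\int_{M^n}sr$. This pairing identifies $N_G$ with $(R/I_G)^\vee$ as a right $R$-module. The transpose of the restriction $H^*(D_{G-e})\to H^*(D_G)$ is the inclusion $N_G\subset N_{G-e}$.

Consider the graded-commutative algebra $\Lambda(\varepsilon_e)\otimes R$, with one exterior generator $\varepsilon_e$ of degree $-1$ for each pair $e$. Give it the derivation $\partial$ with $\partial\varepsilon_e=1$ and $\partial R=0$. On the subcomplex
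$$K=\bigoplus_G\varepsilon_GN_G,\qquad \varepsilon_G=\prod_{e\in G}\varepsilon_e,$$
the differential is the alternating sum of the inclusions above. So $K$ is the dual of $({}^{BG}E_1,d_1)$. Let $K'\subset K$ be the subcomplex given by increasing forests.

**Step 2: $T\cong K'$.** Let $G$ be a forest. Impose its equations one at a time. Each is then a diagonal in two distinct factors of a power of $M$. Hence $\Delta_G=\prod_{e\in G}\Delta_e$ is Poincaré dual to $D_G$ up to sign:
$$\int_{M^n}\Delta_G\,rr'=\pm\int_{D_G}rr' .$$
By Poincaré duality on $D_G$, multiplication by $\Delta_G$ therefore induces an isomorphism $R/I_G\to N_G$. By (2), the formula
$$x_{e_1}\cdots x_{e_p}\,r\ \longmapsto\ (\varepsilon_{e_1}\Delta_{e_1})\cdots(\varepsilon_{e_p}\Delta_{e_p})\,r ,$$
applied to increasing forests $\{e_1,\dots,e_p\}$, defines an isomorphism of right $R$-modules $T\to K'$.

It is a chain map. Indeed, both differentials obey the Leibniz rule, $\varepsilon_e\Delta_e$ has the same degree as $x_e$, and $\partial(\varepsilon_e\Delta_e)=\Delta_e=d_1x_e$.

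**Step 3: $K/K'$ is acyclic.** Call a pair $ij$ a *shortcut* of $G$ if $il,jl\in G$ for some $l>j$. The pair itself may or may not belong to $G$. Increasing forests are exactly the graphs without shortcuts. Deleting edges creates no shortcuts, so we may filter the complex $K/K'$ by the largest shortcut.

Consider the graded piece formed by the graphs whose largest shortcut is $e$. Whether a pair is a shortcut depends only on later edges, so this set of graphs is closed under adding or deleting $e$. Doing so does not change $N_G$, because the ends of $e$ remain joined by a path of length two. Hence multiplication by $\varepsilon_e$ acts on this piece. It is a contracting homotopy, since
$$\partial(\varepsilon_ez)+\varepsilon_e\partial z=z.\tag{3}$$

**Conclusion.** The map $T\cong K'\subset K$ is an $R$-linear quasi-isomorphism. For $|G|=p$ and $|r|=q$, the class $\Delta_Gr$ has degree $mp+q$, so it pairs with $H^{m(n-p)-q}(D_G)$. This gives the stated isomorphism.

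The two $E_2$-terms thus have the same finite dimension, and both $E_\infty$-terms have dimension $\dim H^*(F(M,n))$. So one sequence collapses exactly when the other does. ∎

### Proof of Theorem B

An increasing forest has at most $n-1$ edges, and one with $n-1\ge1$ edges contains $12$. So an element of $K'$ in column $n-1$ has the form $\varepsilon_{12}z$, where $z$ does not involve $\varepsilon_{12}$. By (3), it is a cycle only if $z=0$.

Thus both $E_2$-terms lie in $0\le p\le n-2$. For $n=2,3$ there is no room for $d_r$ with $r\geq2$, and the case $n=1$ is trivial. ∎

## 3. An obstruction to vanishing on the fat diagonal

From now on $n=4$ and $\Bbbk$ has characteristic zero.

A *form* on a space $X$ is an element of Sullivan's algebra $A_{PL}(X;\Bbbk)$. This is a commutative differential graded algebra, contravariant in $X$, whose cohomology algebra is naturally $H^*(X;\Bbbk)$ [FHT, §10].

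Extend evaluation on $[M]$ linearly from closed $m$-forms to all $m$-forms on $M$. For a form or class of degree $m$ on any $D_G$, let $\int$ denote restriction to the thin diagonal $\{x_1=x_2=x_3=x_4\}=M$, followed by this functional.

### Primitives on each diagonal

Choose a linear map $a\mapsto\tilde a$ assigning a closed representative to each class in $H$. Extend it to tensor powers of $H$ by
$$a\otimes b\otimes\cdots\ \longmapsto\ \tilde a_{(1)}\tilde b_{(2)}\cdots.$$
Choose also a linear map $h$ of degree $-1$ assigning a primitive to each exact form on $M$.

Let $I$ be the kernel of the product $H\otimes H\to H$. For $\alpha\in I$, the restriction of $\tilde\alpha$ to the diagonal $M\subset M^2$ is exact. Put $\hat\alpha=h(\tilde\alpha|_M)$.

For a pair $e$, let $\bar e$ be the complementary pair. Then $I_e\cong I\otimes H^{\otimes2}$ is spanned by the products $\alpha_{(e)}\beta_{(\bar e)}$ with $\alpha\in I$. Define a linear map $P_e$ from $I_e$ to forms on $D_e$ by
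$$P_e\big(\alpha_{(e)}\beta_{(\bar e)}\big)=\hat\alpha_{(e)}\,\tilde\beta_{(\bar e)},$$
where $\hat\alpha$ is pulled back along the common coordinate of $e$. Then $dP_e(u)=\tilde u|_{D_e}$. For $u\in I_e$ of degree $m+1$, put
$$t_e(u)=\int P_e(u).$$
These definitions do not depend on the order of the coordinates. So for every permutation $\sigma$,
$$t_{\sigma e}(\sigma u)=t_e(u).\tag{4}$$

Let $\theta_v$ multiply a homogeneous tensor by the degree of its $v$-th factor. If $v$ is an isolated vertex of $G$, then $\theta_v$ preserves $I_G$ and acts on $H^*(D_G)$. The sum $\theta_1+\dots+\theta_4$ multiplies by the total degree.

We need two observations, one for disjoint edges and one for adjacent edges.

**(a)** *If $u\in I_e\cap I_{\bar e}$, then $P_e(u)-P_{\bar e}(u)$ is exact on $D_e\cap D_{\bar e}$. In particular $t_e(u)=t_{\bar e}(u)$ when $|u|=m+1$.*

Indeed, $I_e\cap I_{\bar e}=I\otimes I$. For $u=\alpha_{(e)}\beta_{(\bar e)}$ with $\alpha,\beta\in I$, the difference is $(-1)^{|\alpha|-1}d\big(\hat\alpha_{(e)}\hat\beta_{(\bar e)}\big)$.

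**(b)** *Let $e,f$ be distinct edges that avoid the vertex $v$. For $u\in I_e\cap I_f$, put*
$$\kappa(u)=[P_e(u)-P_f(u)]\in H^*(D_e\cap D_f).$$
*Then $\kappa(\theta_vu)=\theta_v\kappa(u)$.*

Indeed, $I_e\cap I_f$ is spanned by products $\gamma\,b_{(v)}$ in which $\gamma\in I_e\cap I_f$ does not involve coordinate $v$. By construction $\kappa(\gamma\,b_{(v)})=\kappa(\gamma)\,b_{(v)}$, and $\kappa(\gamma)$ does not involve coordinate $v$.

### The degree count

Let $Z$ be the part of degree $m+1$ of $I_{12}\cap I_{23}\cap I_{34}\cap I_{14}$. These four edges are the sides of a square. Define
$$\tau=t_{12}-t_{23}:Z\to\Bbbk .$$

**Lemma.** *If $u\in Z$ restricts to zero in $H^*(D)$, then $\tau(u)=0$.*

*Proof.* Write $\tilde u|_D=dP$. For each side $e$ of the square put
$$z_e=[P_e(u)-P]\in H^m(D_e).$$
By (a), $z_{12}\in R/I_{12}$ and $z_{34}\in R/I_{34}$ agree in $R/(I_{12}+I_{34})$. So they are restrictions of a single class $z\in R^m$. Likewise $z_{23}$ and $z_{14}$ are restrictions of a single class $z'\in R^m$. The class $w=z-z'$ has degree $m$, and
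$$\int w=\int z_{12}-\int z_{23}=\tau(u).$$

Given a vertex $v$, let $e\in\{12,34\}$ and $f\in\{23,14\}$ be the two sides that avoid it. On $D_e\cap D_f$ the class $w$ restricts to $z_e-z_f=\kappa(u)$. By (b),
$$\int\theta_vw=\int\kappa(\theta_vu)=t_e(\theta_vu)-t_f(\theta_vu).$$
Summing over $v$ gives
$$m\,\tau(u)=t_{12}\big((\theta_3+\theta_4)u\big)+t_{34}\big((\theta_1+\theta_2)u\big)-t_{23}\big((\theta_1+\theta_4)u\big)-t_{14}\big((\theta_2+\theta_3)u\big).$$

Since $I$ is a graded subspace, $(\theta_1+\theta_2)u$ lies in $I_{12}\cap I_{34}$, and $(\theta_2+\theta_3)u$ lies in $I_{23}\cap I_{14}$. By (a) we may therefore replace $t_{34}$ by $t_{12}$ and $t_{14}$ by $t_{23}$. As $u$ has degree $m+1$, the equation becomes
$$m\,\tau(u)=(m+1)\,\tau(u).$$
Hence $\tau(u)=0$. ∎

## 4. Massey products

We recall the definition from [May]. Let $a_i,b_{ij},c_j\in H$ be homogeneous classes, with $|a_i|+|b_{ij}|+|c_j|$ independent of $i$ and $j$. Suppose that $\sum_ia_ib_{ij}=0$ for each $j$ and $\sum_jb_{ij}c_j=0$ for each $i$. Choose forms with
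$$dX_j=\sum_i\tilde a_i\tilde b_{ij},\qquad dY_i=\sum_j\tilde b_{ij}\tilde c_j ,$$
and put
$$\omega=\Big[\sum_jX_j\tilde c_j-\sum_i(-1)^{|a_i|}\tilde a_iY_i\Big]\in H .$$
The triple matric Massey product is the set of classes so obtained. It does not depend on the representatives chosen for the entries. It equals the coset $\omega+J^{|\omega|}$, where $J$ is the ideal generated by the $a_i$ and the $c_j$. So it avoids zero exactly when $\omega\notin J$. Ordinary triple products are the $1\times1$ case.

### Proof of Theorem C

Use $h$ to choose the $X_j$ and $Y_i$. Since $\omega\notin J$, Poincaré duality gives $y\in H^{m-|\omega|}$ that is orthogonal to $J$ and satisfies $\int_M\omega y\neq0$. As $J$ is an ideal, $Jy=0$. Therefore
$$u_0=\sum_{i,j}a_i\otimes b_{ij}\otimes c_j\otimes y$$
lies in $Z$. By the definition of $t_e$,
$$t_{12}(u_0)=\int\sum_jX_j\tilde c_j\tilde y,\qquad t_{23}(u_0)=\int\sum_i(-1)^{|a_i|}\tilde a_iY_i\tilde y .$$
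So $\tau(u_0)=\int_M\omega y\ne0$.

The commuting transpositions $\sigma=(13)$ and $\rho=(24)$ are symmetries of the square. Each exchanges $\{12,34\}$ with $\{23,14\}$. So each preserves $Z$ and, by (4) and (a), changes the sign of $\tau$. Hence
$$u=(1-\sigma)(1-\rho)u_0\in Z\qquad\text{satisfies}\qquad\tau(u)=4\,\tau(u_0)\ne0 .$$
The class $u$ also vanishes on $D_{13}$ and $D_{24}$, which are fixed pointwise by $\sigma$ and $\rho$ respectively.

Thus $u$ vanishes on all six diagonals. By the Lemma it does not vanish on their union $D$. By (1), ${}^{BG}E_2^{0,m+1}\ne{}^{BG}E_\infty^{0,m+1}$. By Theorem A, the Cohen–Taylor spectral sequence does not collapse either.

Finally, let $g:N\to M$ have nonzero degree. The class $g^*\omega$ represents the Massey product of the pulled-back entries. The class $g^*y$ annihilates the ideal generated by $g^*J$, while
$$\int_Ng^*\omega\cdot g^*y=\deg(g)\int_M\omega y\ne0 .$$
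So this Massey product on $N$ does not contain zero, and the first part applies to $N$. ∎

### Theorems 3 and 4 of Félix and Thomas

**Corollary.** *Let $\Bbbk$ have characteristic zero. Suppose that a triple Massey product, ordinary or matric, of positive-degree classes in $H^*(M)$ has an indecomposable representative. Then the Cohen–Taylor spectral sequence does not collapse at $E_2$ for $F(M,4)$, nor for $F(M\#M',4)$, where $M'$ is any closed connected oriented $m$-manifold.*

*Proof.* The degree of the representative $\omega$ exceeds that of every $a_i$ and $c_j$. So $J^{|\omega|}$ consists of decomposable classes, and $\omega\notin J$. Apply Theorem C to $M$ and to the degree-one pinch map $M\#M'\to M$. ∎

The statement for $M$ contains [FT, Theorem 3], and the case $M'=S^2\times S^{m-2}$ contains [FT, Theorem 4].

**Example.** The Heisenberg nilmanifold has the model $\Lambda(x,y,z)$, with generators of degree one and $dx=dy=0$, $dz=xy$. The product $\langle x,x,y\rangle$ consists of the single nonzero class $-[xz]$. So both spectral sequences fail to collapse for four points in this $3$-manifold, which the theorems of [FT] do not cover.
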